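\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\jb}[1]{\langle #1\rangle}
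\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact high moment asymptotics of the Kazantsev dynamo\\
with rough velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the magnetic induction equation on $\R^3$ with
resistivity $\kappa>0$, driven by the Kazantsev--Kraichnan velocity field with
roughness exponent $\xi\in(0,2)$. For every nonzero homogeneous seed field with
finite moments, we prove that the growth rate of the $p$-th moment is asymptotic
to $\Lambda\kappa^{1-2/\xi}p^{1+2/\xi}$ as $p\to\infty$, uniformly for bounded
$\kappa$. The constant $\Lambda$ is given by a deterministic optimal dynamo
problem, and it is strictly positive for every $\xi$. The magnetic field is
therefore intermittent at every positive resistivity. This includes the range
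$\xi<1$, in which Kazantsev's theory of the second moment predicts no dynamo.
We also find the exact far tail of the finite-time growth rate, which is not
Gaussian.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the induction equation
\begin{equation}\label{E:Ind}
\left\{\begin{array}{l}
\displaystyle\frac{\partial B}{\partial t}=\kappa\Delta B+\curl(\dot W\times B),
\qquad \Div B=0,\qquad t>0,\ x\in\R^3,\\[2ex]
B(0,x)=B_0(x),
\end{array}\right.
\end{equation}
where $\kappa>0$ and $W$ is a centered Gaussian vector field with
$\E[W(t,x)W(s,y)^{\top}]=(t\wedge s)Q(x-y)$ and
\begin{equation}\label{E:Q}
Q(x)=\frac1{(2\pi)^3}\int_{\R^3}e^{ik\cdot x}
\Big(\mathrm{Id}-\frac{k\otimes k}{|k|^2}\Big)\frac{\chi(k)}{|k|^{3+\xi}}\,dk .
\end{equation}
The exponent $\xi\in(0,2)$ is fixed throughout, and the radial function $\chi$
cuts off the large scales. The product in \eqref{E:Ind} is a Stratonovich
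product. As usual, this means that we work with the It\^o equation
\begin{equation}\label{E:Ito}
dB=(\kappa+D)\Delta B\,dt+\curl(dW\times B),\qquad Q(0)=2D\,\mathrm{Id}.
\end{equation}

Our purpose is to determine the behaviour, for large $p$, of the moment Lyapunov
exponents
\[
\gamma_p^+(\kappa)=\limsup_{t\to\infty}\frac1t\log\E|B(t,0)|^p,\qquad
\gamma_p^-(\kappa)=\liminf_{t\to\infty}\frac1t\log\E|B(t,0)|^p .
\]
The field is called \emph{intermittent} when $\gamma_p^\pm/p$ increases with $p$,
so that high moments are carried by rare peaks. This notion was developed
largely for the dynamo problem, by Zeldovich, Molchanov, Ruzmaikin and Sokoloff
\cite{MRS,ZMRS}. The rigorous theory has concentrated on a scalar substitute, the
parabolic Anderson model \cite{CM}, whose exact high moment asymptotics are known
(see for instance \cite{Chen}). That theory rests on positivity, which is not
available for \eqref{E:Ind}: diffusion can cancel the field that stretching
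creates, and in two dimensions it always does. There are two further
difficulties. The stretching $\nabla W$ is only a distribution, and the noise in
\eqref{E:Ito} is of the same order as the diffusion.

\medskip

The model was introduced by Kazantsev \cite{Kaz}, who analysed the closed equation
for the second moment. At the physical level of rigour, that moment grows
exponentially for small $\kappa$ when $\xi>1$, and does not when $\xi<1$
\cite{Kaz,Ver,Vin}. Much less is known about the other moments. For smooth noise,
Baxendale and Rozovskii \cite{BR} related dynamo action and intermittency to the
Lagrangian flow. For a velocity field that is linear in space, Chertkov,
Falkovich, Kolokolov and Vergassola \cite{CFKV} derived growth rates that are
quadratic in $p$. For rough noise, Rogachevskii and Kleeorin \cite{RK} argued
from the moment equations that higher moments grow faster. Seshasayanan and
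P\'etr\'elis \cite{SP} found, numerically and in models with scale separation,
that different moments have different thresholds. Bagnara, Grotto and Maurelli
\cite{BGM} proved mean square estimates for the rough model with $\kappa=0$.
Smooth fast dynamos have recently been constructed \cite{Rowan2,CSV}, but those
results concern specially designed flows. We know of no earlier asymptotic
formula, proved or conjectured, for the high moments of \eqref{E:Ind}.

\medskip

We make one assumption on the noise and one on the seed.

\begin{assumption}\label{A:Noise}
The function $\chi:\R^3\to[0,1]$ is measurable and radial,
$\int\chi(k)|k|^{-3-\xi}dk<\infty$, and $\chi(k)\to1$ as $|k|\to\infty$.
\end{assumption}

\begin{assumption}\label{A:Seed}
The field $B_0$ is divergence free, stationary in space, mean square continuous
and independent of $W$. Moreover $0<\E|B_0(0)|^p<\infty$ for all $p>0$.
\end{assumption}

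\begin{example}
The usual spectrum $(1+|k|^2)^{-(3+\xi)/2}$ satisfies Assumption \ref{A:Noise}.
Assumption \ref{A:Seed} holds for a nonzero constant field, and for every nonzero
mean square continuous, divergence free, stationary Gaussian field.
\end{example}

We now define the variational constant. Let $\cH$ be the Hilbert space of real
vector fields
\begin{equation}\label{E:H}
v(x)=\int_{\R^3}(e^{ik\cdot x}-1)f(k)\frac{dk}{(2\pi)^3},\quad k\cdot f(k)=0,
\quad \|v\|_\cH^2=\int_{\R^3}|k|^{3+\xi}|f(k)|^2\frac{dk}{(2\pi)^3}<\infty .
\end{equation}
A \emph{flow} on $[0,T]$ is a field $u(t,x)=c(t)+v(t,x)$ with $c\in L^2(0,T;\R^3)$
and $v\in L^2(0,T;\cH)$. It is \emph{centered} if $c=0$. Its action is
$I_T(u)=\frac12\int_0^T\|v(t)\|_\cH^2dt$. Let $L^\infty_\sigma$ be the space of
bounded divergence free fields. For $b\in L^\infty_\sigma$, let $U_t^ub$ be the
solution of
\begin{equation}\label{E:Det}
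\partial_tb(t)=\Delta b(t)+\curl(u(t)\times b(t)),\qquad b(0)=b .
\end{equation}
Set
\begin{equation}\label{E:Lambda}
[b]_T=\sup_u e^{-I_T(u)}\|U_T^ub\|_\infty,\qquad
M(T)=\sup_{\|b\|_\infty\le1}[b]_T,\qquad
\Lambda=\lim_{T\to\infty}\frac{\log M(T)}{T}.
\end{equation}
Thus $\Lambda$ is the best dynamo growth rate at unit resistivity, net of the
action spent per unit time. It depends only on $\xi$. Related optimization
problems have been studied numerically \cite{Willis}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ when $p<\infty$. Our main
results are the following two theorems.

\begin{theorem}\label{T:Main}
Under Assumptions \ref{A:Noise} and \ref{A:Seed}, equation \eqref{E:Ind} has a
unique solution, and all its moments are finite. The constant $\Lambda$ belongs
to $(0,\infty)$. For every $\kappa_0>0$ and both choices of sign,
\begin{equation}\label{E:Main}
\lim_{p\to\infty}\ \sup_{0<\kappa\le\kappa_0}
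\left|\frac{\gamma_p^\pm(\kappa)}{\kappa^{1-2/\xi}\,p^{1+2/\xi}}-\Lambda\right|=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:Int}
Let Assumptions \ref{A:Noise} and \ref{A:Seed} hold.

(i) For every $\kappa_0>0$ there is $p_0$ such that
\[
\frac{\gamma_p^-(\kappa)}p>\max\Big\{0,\frac{\gamma_q^+(\kappa)}q\Big\}
\qquad\text{whenever } \kappa\le\kappa_0,\ p\ge p_0,\ 0<q\le p/2 .
\]

(ii) For every $\kappa>0$,
\[
\lim_{a\to\infty}a^{-1-\xi/2}\limsup_{t\to\infty}\frac1t
\log\bP\big(|B(t,0)|\ge e^{at}\big)
=-\frac{2}{2+\xi}\left(\frac{\xi}{(2+\xi)\Lambda}\right)^{\xi/2}\kappa^{1-\xi/2},
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{theorem}

Existence and uniqueness are contained in Theorem \ref{T:Solv}, and the bounds on
$\Lambda$ in Theorem \ref{T:Var}. The two halves of \eqref{E:Main} are Theorems
\ref{T:Upper} and \ref{T:Lower}. Theorem \ref{T:Int} is deduced from Theorem
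\ref{T:Main} in Appendix \ref{S:App}.

\begin{remark}
The threshold $\xi=1$ plays no role for high moments: they grow exponentially for
every $\xi$ and every $\kappa$. Also, the quadratic dependence on $p$ that
characterizes log-normal statistics fails for every rough flow. At the Kolmogorov
value $\xi=4/3$ the growth rate is asymptotic to $\Lambda\kappa^{-1/2}p^{5/2}$.
Setting $\xi=2$ formally in \eqref{E:Main} gives a rate of order $p^2$ that does
not depend on $\kappa$, as in \cite{CFKV}.
\end{remark}

\begin{remark}
We do not treat $\xi=2$ or almost sure growth. Nor do we prove that
$\gamma_p^+=\gamma_p^-$ for fixed $p$, or that $\gamma_p^\pm/p$ is strictly
increasing for small $p$.
\end{remark}

\begin{remark}
The $p$-th moment is produced at the length and time scales
\begin{equation}\label{E:Scales}
\ell=(\kappa/p)^{1/\xi},\qquad \tau=\ell^2/\kappa=\kappa^{2/\xi-1}p^{-2/\xi}.
\end{equation}
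In these units the velocity differences are of size $p^{-1/2}$, although the
velocity itself is not small. We therefore follow a fluid particle, which is the
quasi-Lagrangian frame of \cite{BL}. The lower bound in that frame uses the
substitute for the Feynman--Kac formula of Balan, Chen and Chen
\cite[Section 6]{BCC}: one pairs the solution with an exponential of the noise and
applies H\"older's inequality. The upper bound uses the entropy and weak
convergence method of \cite{Follmer,BD}. To exchange the limits in $t$ and $p$,
we show that \emph{every} nonzero bounded field can be steered to grow at the
optimal rate $\Lambda$. This replaces the Perron--Frobenius property of the
scalar theory.
\end{remark}

Section \ref{S:Pre} collects facts about the deterministic equation and about
smooth random flows. Section \ref{S:Solv} constructs the solution. Section
\ref{S:Lap} computes the limit of high moments at a fixed rescaled time, and
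Section \ref{S:Var} studies the constant $\Lambda$. Sections \ref{S:Upper} and
\ref{S:Lower} complete the proof of \eqref{E:Main}.

\section{Some preliminaries}\label{S:Pre}

Let $\jb{x}=(1+|x|^2)^{1/2}$. Let $\cS$ be the space of real scalar Schwartz
functions, and $C^\infty_{c,\sigma}$ the space of smooth, compactly supported,
divergence free fields. For $\varphi\in\cS$ put
\[
(b,\varphi)=\int b\,\varphi\,dx\in\R^3,\qquad
\Gamma(v,b,\varphi)=\int\big[(v\cdot\nabla\varphi)\,b-(b\cdot\nabla\varphi)\,v\big]dx,
\]
so that $\Gamma(v,b,\varphi)=(\curl(v\times b),\varphi)$. We use the probability
density $\rho(x)=\pi^{-2}\jb{x}^{-4}$, the weight $w_p=\rho^{1/p}$ and the norm
$|b|_p=\|w_pb\|_{L^p(\R^3)}$. With $p'=p/(p-1)$, we have
\begin{equation}\label{E:Dual}
|(b,\varphi)|\le\|\varphi/w_p\|_{L^{p'}}\,|b|_p,\qquad
\lim_{p\to\infty}\|\varphi/w_p\|_{L^{p'}}=\|\varphi\|_{L^1}.
\end{equation}
In particular, if $p_n\to\infty$ and $|b_n|_{p_n}\le1$, then a subsequence of
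$b_n$ converges in $\cS'$ to a field $b$ with $\|b\|_\infty\le1$.

Let $G_t$ be the kernel of $e^{t\Delta}$. For $j=1,2$, $A\ge0$ and $t\le T$,
scaling gives
\begin{equation}\label{E:Ker}
\int|\nabla^jG_t(z)|\,|z|^{j\xi/2}e^{A|z|}dz\le C_{A,T}\,t^{j(\xi-2)/4}.
\end{equation}
Similarly, $k_j(t)=\int|\nabla^j(G_{t+\delta}-G_t)|\,|z|^{j\xi/2}dz$ is at most
$Ct^{j(\xi-2)/4}\min(1,\delta/t)$, so that
\begin{equation}\label{E:KerDiff}
\int_0^\infty\big(k_1(t)^2+k_2(t)\big)dt\le C\delta^{\xi/2}.
\end{equation}

\subsection{The deterministic equation}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:Holder}
|v(x)-v(y)|\le C\|v\|_\cH|x-y|^{\xi/2},\qquad v\in\cH .
\end{equation}
A solution of \eqref{E:Det} is a bounded, weak-$*$ continuous path in
$L^\infty_\sigma$ such that
\begin{equation}\label{E:Weak}
(b(t),\varphi)=(b(0),\varphi)+\int_0^t\big[(b(s),\Delta\varphi)
+\Gamma(u(s),b(s),\varphi)\big]ds,\qquad\varphi\in\cS .
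\end{equation}
By \eqref{E:Holder} and Carath\'eodory's theorem, through each point of
$[0,T]\times\R^3$ passes at least one solution of $\dot Y=u(t,Y)$, defined on all
of $[0,T]$. The field $\tilde b(t)=b(t,Y_t+\cdot)$ then solves \eqref{E:Det} with
the centered flow $\tilde u(t)=u(t,Y_t+\cdot)-u(t,Y_t)$, which has the same action
as $u$. We call this operation a \emph{change of frame}.

A centered flow is \emph{simple} if it is piecewise constant in time and the
functions $f$ in \eqref{E:H} are bounded, with compact support in
$\R^3\setminus\{0\}$. Simple flows are bounded, and they are dense in
$L^2(0,T;\cH)$.

\begin{lemma}\label{L:Det}
For every flow $u$ and every $b\in L^\infty_\sigma$, equation \eqref{E:Det} has a
unique solution. For $t>0$ and $\delta\le1$,
\begin{equation}\label{E:DetSmooth}
\|(1-e^{\delta\Delta})U^u_tb\|_\infty\le C_t\,\delta^{\xi/4}e^{I_t(u)}\|b\|_\infty .
\end{equation}
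If $u$ is centered, and $w>0$ is locally Lipschitz with
$|\nabla\log w|\le A\jb{x}^{-\xi/2}$, then
\begin{equation}\label{E:DetWeight}
\|wU^u_tb\|_\infty\le Ce^{Ct+I_t(u)/2}\|wb\|_\infty,\qquad C=C(\xi,A).
\end{equation}
\end{lemma}

\begin{proof}
By a change of frame we may take $u$ centered. Let $b(\cdot)$ be a solution, fix
$(t,x)$, and choose $Y$ with $Y_t=x$. Testing the equation for $\tilde b$ with
$G_{t+\delta-s}$ gives
\begin{equation}\label{E:DetMild}
e^{\delta\Delta}b(t,x)=e^{(t+\delta)\Delta}b(Y_0)
+\int_0^t\Gamma(\tilde u(s),\tilde b(s),G_{t+\delta-s})\,ds .
\end{equation}
By \eqref{E:KerDiff} and \eqref{E:Holder}, the right side differs from its value
at $\delta=0$ by at most
\begin{equation}\label{E:DetDiff}
C\big(\delta/t+\delta^{\xi/4}I_t(u)^{1/2}\big)\sup_{s\le t}\|b(s)\|_\infty .
\end{equation}
So $b(t)$ is continuous, and \eqref{E:DetMild} also holds for $\delta=0$.

To prove \eqref{E:DetWeight} we may assume that $w$ is bounded, by passing to
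$w\wedge n$. Since $u$ is centered,
$|\frac d{ds}\log w(Y_s)|\le C_1\|u(s)\|_\cH$. Also
$w(Y_s)\le e^{A|z|}w(Y_s+z)$. Let
$h(t)=\exp(-C_1\int_0^t\|u\|_\cH ds)\,\|wb(t)\|_\infty$. From \eqref{E:DetMild},
\eqref{E:Ker} and the Cauchy--Schwarz inequality,
\[
h(t)^2\le C_2h(0)^2+C_2t^{\xi/2}\int_0^t\|u(s)\|_\cH^2h(s)^2ds,\qquad t\le1 .
\]
Apply Gronwall's lemma on successive intervals of a length $t_0\le1$ with
$C_2t_0^{\xi/2}\le1/4$. This gives $h(t)\le Ce^{Ct+I_t(u)/4}h(0)$. As
$C_1\int_0^t\|u\|_\cH ds\le I_t(u)/4+2C_1^2t$, we obtain \eqref{E:DetWeight}. The
case $w=1$ gives uniqueness and, together with \eqref{E:DetDiff}, the bound
\eqref{E:DetSmooth}.

For a bounded flow, a solution is obtained by Picard iteration in $L^\infty$. In
general, approximate $u$ in $L^2(0,T;\cH)$ by simple flows. The solutions are
uniformly bounded by \eqref{E:DetWeight}, and any weak-$*$ limit satisfies
\eqref{E:Weak}.
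\end{proof}

\begin{lemma}\label{L:Compact}
Let $\cS_0$ be a countable dense subset of $\cS$, and let $p_n\to\infty$. Let
$u_n$ be centered flows and $b_n(t)$ divergence free fields such that:

(a) $I_T(u_n)$ and $\|w_{p_n}b_n\|_{L^{p_n}(0,T;L^{2p_n}(\R^3))}$ are bounded;

(b) $b_n(0)\to b\in L_\sigma^\infty$ in $\cS'$;

(c) for each $\varphi\in\cS_0$, the pair $(b_n,u_n)$ satisfies \eqref{E:Weak} up
to an error that tends to zero uniformly on $[0,T]$.

\noindent Then, along a subsequence, $u_n$ converges weakly in $L^2(0,T;\cH)$ to
some $u$, and $(b_n(T),\varphi)\to(U_T^ub,\varphi)$ for all $\varphi\in\cS_0$.
\end{lemma}

\begin{proof}
Let $\cE=L^2(\rho^2dx)$, and note that $w_p^{2p}=\rho^2$. By (a), for each fixed
$q$ the fields $b_n$ are eventually bounded in $L^q(dt\,\rho^2dx)$, by a constant
independent of $q$. Along a subsequence, $u_n\to u$ weakly and $b_n\to b_\infty$
weakly in $L^4(0,T;\cE)$, and $b_\infty$ is a bounded function.

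We have $|\Gamma(v,c,\varphi)|\le C_\varphi\|v\|_\cH\|c\|_\cE$. So for
$\varphi\in\cS_0$ the function $(b_n(\cdot),\varphi)$, minus the error in (c), is
bounded in $W^{1,4/3}(0,T)$. Hence $(b_n(\cdot),\varphi)$ converges uniformly. By
density, $\int b_nf\,dx\to\int b_\infty f\,dx$ strongly in $L^2(0,T)$ for each
$f\in L^2(\rho^{-2}dx)$.

By \eqref{E:Holder} and the Arzel\`a--Ascoli theorem, the map
$v\mapsto v\otimes\nabla\varphi$ is compact from $\cH$ to $L^2(\rho^{-2}dx)$.
Approximating it in norm by maps of finite rank, we find that
\[
\int_0^t\Gamma(u_n,b_n,\varphi)\,ds\to\int_0^t\Gamma(u,b_\infty,\varphi)\,ds .
\]
Thus a version of $b_\infty$ satisfies \eqref{E:Weak} on $\cS_0$, and then on
$\cS$. By uniqueness, $b_\infty(t)=U_t^ub$.
\end{proof}

\subsection{Smooth random flows}\label{SS:Smooth}

Let $(\sigma_i)$ be an orthonormal basis of the space of real divergence free
fields with finite squared norm
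$(2\pi)^{-3}\int|k|^{3+\xi}\chi^{-1}|\hat v|^2dk$. Then $W=\sum_i\sigma_i\beta_i$
with independent Brownian motions $\beta_i$. Put $S(z)=Q(0)-Q(z)$, a nonnegative
matrix. Since $\chi\le1$,
\begin{equation}\label{E:Struct}
\sum_i|\sigma_i(x+z)-\sigma_i(x)|^2=2\tr S(z)\le C|z|^\xi,\qquad C=C(\xi).
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{E:Ind} is a divergence free field $B(t,x)$ with the
following properties. It is predictable for the filtration generated by $B_0$ and
$W$, it is mean square continuous in $x$, and
$\sup_{t\le T,\,x}\|B(t,x)\|_2<\infty$ for every $T$. For all $\varphi\in\cS$ and
$t\ge0$, almost surely,
\begin{equation}\label{E:Sol}
(B(t),\varphi)=(B_0,\varphi)+(\kappa+D)\int_0^t(B,\Delta\varphi)\,ds
+\sum_i\int_0^t\Gamma(\sigma_i,B,\varphi)\,d\beta_i .
\end{equation}
\end{definition}

Most of our estimates concern the following rescaled approximations.

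\begin{definition}
A \emph{normalized model} $(p,\chi)$ is equation \eqref{E:Ind} with $\kappa=1$ and
with $p^{-1/2}W$ in place of $W$. Here $p\ge8$, and $\chi$ is as in Assumption
\ref{A:Noise}, except that it has compact support instead of tending to $1$. The
model is \emph{$r$-admissible} if $p\ge r$ and $\chi(k)\ge1-1/r$ for
$1/r\le|k|\le r$.
\end{definition}

In a normalized model the noise is smooth in space, and we use the following
classical facts \cite{BH,Kunita,BR}. The equation
\[
dX_t(y)=p^{-1/2}\sum_i\sigma_i(X_t(y))\,d\beta_i,\qquad X_0(y)=y,
\]
generates a flow of volume preserving diffeomorphisms. The laws of $X_t(y)-y$ and
$\nabla X_t(y)$ do not depend on $y$, and all their moments are locally bounded in
$t$. The same holds for the flow $\Phi_t$ obtained by adding $\sqrt2\,d\beta'$,
where $\beta'$ is an independent Brownian motion in $\R^3$. For a divergence free
initial field $b$, equation \eqref{E:Sol} is solved by
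\begin{equation}\label{E:Cauchy}
B(t,x)=\E^{\beta'}\big[(\nabla\Phi_t\,b)(\Phi_t^{-1}(x))\big].
\end{equation}

Write $X_t=X_t(0)$ and $\tB(t,z)=B(t,X_t+z)$. Jensen's inequality and volume
preservation in \eqref{E:Cauchy} give, for deterministic $b$ and $q\in\{p,2p\}$,
\begin{equation}\label{E:Crude}
\sup_{t\le T}\|w_p\tB(t)\|_{L^q(\Omega\times\R^3)}\le C(p,\chi,T)\,\|w_pb\|_{L^q}.
\end{equation}
This bound is used only qualitatively, for finiteness and for continuity in $b$.

By \emph{stationary data} we mean data satisfying Assumption \ref{A:Seed}, with
the zero field allowed. For such data we put $m_p(t)=\|B(t,0)\|_p$. Let $f\ge0$ be
a random field that is jointly stationary with $X_t(y)-y$. Taking expectations in
the identity $\int\rho(X_t(y))f(X_t(y))\,dy=\int\rho f\,dx$ gives Lumley's formula
\cite{Lumley}
\begin{equation}\label{E:Lumley}
\E f(X_t)=\E f(0).
\end{equation}
In particular,
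\begin{equation}\label{E:Lumley2}
\|\tB(t,z)\|_p=m_p(t)\quad\text{for all }z,\qquad \E|\tB(t)|_p^p=m_p(t)^p .
\end{equation}
By \eqref{E:Crude}, $m_p$ is locally bounded, and the same argument applies to
moments of any order. By the flow property, $B(t_0+\cdot)$ is again a solution
with stationary data.

Finally, set $\tilde\sigma_i(t,z)=\sigma_i(X_t+z)-\sigma_i(X_t)$ and
$\Theta(b,\varphi)=\int[\tr(S\nabla^2\varphi)\,b-S\nabla^2\varphi\,b]\,dz$. It\^o's
formula for $(B(t),\varphi(\cdot-X_t))$ gives
\begin{equation}\label{E:Frame}
d(\tB,\varphi)=(\tB,\Delta\varphi)\,dt+\frac1p\Theta(\tB,\varphi)\,dt
+\frac1{\sqrt p}\sum_i\Gamma(\tilde\sigma_i,\tB,\varphi)\,d\beta_i .
\end{equation}
Indeed, the equation contributes the drift $(1+D/p)(\tB,\Delta\varphi)$, and the
quadratic variation of $X$ contributes $(D/p)(\tB,\Delta\varphi)$. The cross
variation contributes
\[
-\frac1p\int\big[\tr(Q\nabla^2\varphi)\tB-Q\nabla^2\varphi\,\tB\big]dz
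=-\frac{2D}p(\tB,\Delta\varphi)+\frac1p\Theta(\tB,\varphi),
\]
where we used $\Div\tB=0$. The constant $D$, which is large after rescaling, has
disappeared from \eqref{E:Frame}.

\section{Solvability}\label{S:Solv}

Let $W_N$ be the part of $W$ with frequencies $|k|\le N$, and let $D_N$ be the
corresponding value of $D$. Let $B_N$ solve \eqref{E:Ind} with the smooth noise
$W_N$ and the resistivity $\kappa_N=\kappa+D-D_N$. Equivalently, $B_N$ solves
\eqref{E:Ito} with $W_N$ in place of $W$ and with the coefficient $\kappa+D$
unchanged. This section is devoted to the following result.

\begin{theorem}\label{T:Solv}
Under Assumptions \ref{A:Noise} and \ref{A:Seed}, equation \eqref{E:Ind} has a
unique solution $B$. It is stationary in $x$, and $B_N(t,x)\to B(t,x)$ in
$L^p(\Omega)$ for all $t$, $x$ and $p<\infty$.
\end{theorem}

We first prove estimates that are uniform over all normalized models. They rest
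on the Burkholder--Davis--Gundy inequality in the form
$\|M_t\|_q\le C\sqrt q\,\|\langle M\rangle_t^{1/2}\|_q$, valid for $q\ge2$ and
continuous martingales starting at zero \cite{CK}. It is used in a similar way for
scalar equations in \cite{FK}.

\begin{lemma}\label{L:Apriori}
For $T>0$ there is a constant $C_T$, depending only on $T$ and $\xi$, such that
the following holds in every normalized model, for $0<t\le T$ and $\delta\le1$.

(i) For stationary data,
\[
m_p(t)\le C_Tm_p(0),\qquad
\|(1-e^{\delta\Delta})B(T,0)\|_p\le C_T\delta^{\xi/4}m_p(0).
\]

(ii) For a deterministic initial field $b$,
\[
\|w_p\tB(t)\|_{L^{2p}(\Omega\times\R^3)}\le C_T\,t^{-3/(4p)}|b|_p .
\]
\end{lemma}

\begin{proof}
(i) Let $J_s=(\tB(s),G_{t+\delta-s})$, so that $J_t=e^{\delta\Delta}B(t,X_t)$. By
\eqref{E:Frame},
\begin{equation}\label{E:Mild}
dJ_s=\frac1p\Theta(\tB,G_{t+\delta-s})\,ds
+\frac1{\sqrt p}\sum_i\Gamma(\tilde\sigma_i,\tB,G_{t+\delta-s})\,d\beta_i .
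\end{equation}
By \eqref{E:Struct} and Minkowski's inequality,
\begin{equation}\label{E:Coef}
\Big(\sum_i|\Gamma(\tilde\sigma_i,\tB,\varphi)|^2\Big)^{1/2}
\le C\!\int|\nabla\varphi||z|^{\xi/2}|\tB|\,dz,\quad
|\Theta(\tB,\varphi)|\le C\!\int|\nabla^2\varphi||z|^\xi|\tB|\,dz .
\end{equation}
Take $L^p(\Omega)$ norms in \eqref{E:Mild}. The factor $p^{-1/2}$ cancels the
constant in the martingale inequality. Using \eqref{E:Ker}, \eqref{E:Lumley} and
\eqref{E:Lumley2}, and letting $\delta\to0$, we get
\begin{equation}\label{E:Volterra}
h(t)^2\le f(t)+C\int_0^t(t-s)^{\xi/2-1}h(s)^2ds
\end{equation}
with $h=m_p$ and $f=Cm_p(0)^2$. For locally bounded $h$, the singular Gronwall
lemma \cite[Lemma 7.1.1]{Henry} turns \eqref{E:Volterra} into
\begin{equation}\label{E:Gron}
h(t)^2\le f(t)+C'\int_0^t(t-s)^{\xi/2-1}f(s)\,ds,\qquad t\le T .
\end{equation}
This gives the first bound. For the second, subtract the integrated forms of
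\eqref{E:Mild} with parameters $\delta$ and $0$. Estimate as before, with
\eqref{E:KerDiff} in place of \eqref{E:Ker}, and use
$\|G_{T+\delta}-G_T\|_{L^1}\le C\delta/T$ for the initial term.

(ii) Let $h(t)$ be the left side. By mollification, \eqref{E:Crude} and Fatou's
lemma, we may assume that $w_pb\in L^{2p}$, so that $h$ is locally bounded. Define
$J_s(y)$ as in (i), but along the trajectory $X_s(y)$. Let
$V_s(y)=w_p(X_s(y)-X_s)$. Since $|\nabla^jw_p|\le C\jb{x}^{-j}w_p$ for $j=1,2$,
It\^o's formula and \eqref{E:Struct} give
\[
dV=V\Big(\sum_i\alpha_i\,d\beta_i+\alpha_0\,ds\Big),\qquad
\sum_i\alpha_i^2+|\alpha_0|\le C/p .
\]
We have $V_s(y)\le C\jb{z}\,w_p(X_s(y)+z-X_s)$, and $y\mapsto X_s(y)+z-X_s$
preserves volume. Hence
\begin{equation}\label{E:Shift}
\|V_s(y)B(s,X_s(y)+z)\|_{L^{2p}(d\bP\,dy)}\le C\jb{z}\,h(s),
\end{equation}
and for $z=0$ the left side equals $h(s)$.

Now write $d(VJ)=V\,dJ+J\,dV+d\langle V,J\rangle$. Apply the martingale inequality
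for each $y$, and then Minkowski's inequality in $L^{2p}(d\bP\,dy)$. The term
$V\,dJ$ is estimated as in (i), with \eqref{E:Shift} in place of
\eqref{E:Lumley2}. In $J\,dV$ the norm of $V_sJ_s$ is at most $Ch(s)$. The density
of the bracket has norm at most $C(t-s)^{(\xi-2)/4}h(s)$. Finally, Young's
inequality gives
$\|w_pe^{(t+\delta)\Delta}b\|_{L^{2p}}\le Ct^{-3/(4p)}|b|_p$. So
\eqref{E:Volterra} holds with $f(t)=Ct^{-3/(2p)}|b|_p^2$. Since $3/(2p)<1/2$,
the claim follows from \eqref{E:Gron}.
\end{proof}

The link with \eqref{E:Ind} is a scaling relation. Fix $p\ge8$, take $\ell$ and
$\tau$ from \eqref{E:Scales}, and let $\ell_N=(\kappa_N\tau)^{1/2}$. Then
$\kappa_N\downarrow\kappa$ and $\ell_N\to\ell$. The field $B_N(\tau t,\ell_Nx)$
has unit resistivity and is driven by $\ell_N^{-1}W_N(\tau t,\ell_Nx)$. By
\eqref{E:Q} and the identity $\ell^\xi/\kappa=1/p$, it solves the normalized model
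$(p,\chi_N)$ with
\begin{equation}\label{E:Rescale}
\chi_N(k)=(\kappa/\kappa_N)^{1-\xi/2}\,\chi(k/\ell_N)\,1_{\{|k|\le N\ell_N\}} .
\end{equation}

\begin{remark}\label{R:Adm}
Given $r$ and $\kappa_0$, Assumption \ref{A:Noise} provides $p_0$ with the
following property. If $p\ge p_0$ and $\kappa\le\kappa_0$, then the model
\eqref{E:Rescale} is $r$-admissible for all sufficiently large $N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:Solv}]
Uniqueness follows from the Wiener chaos argument of \cite{LJR,LR}. Project the
difference of two solutions on the $n$-th chaos of $W$, conditionally on $B_0$. If
$n=0$, or if the projection of order $n-1$ vanishes, this projection solves the
heat equation with zero data. It is bounded in $L^2(\Omega)$, so it vanishes. By
induction the difference is zero. The same argument applies to $B_N$.

Choose the basis so that each $\hat\sigma_i$ is supported in a shell
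$\{N-1<|k|\le N\}$. Conditioning the equation for $B_{N+1}$ on $(B_0,W_N)$ removes
the stochastic integrals that belong to the last shell. By uniqueness,
$\E[B_{N+1}\,|\,B_0,W_N]=B_N$. Thus $B_N(t,x)$ is a martingale in $N$. By
\eqref{E:Rescale} and Lemma \ref{L:Apriori}(i), it is bounded in every
$L^p(\Omega)$, locally uniformly in $t$. It therefore converges in every
$L^p(\Omega)$, and the convergence is uniform in $x$ by stationarity. Since
$\sum_i|\sigma_i(x)|^2=6D<\infty$, dominated convergence shows that the limit
satisfies \eqref{E:Sol}.
\end{proof}

\section{High moments at a fixed time}\label{S:Lap}

In this section we prove the following Laplace principle.

\begin{theorem}\label{T:Lap}
For each $n$, let $B_n$ solve an $n$-admissible model $(p_n,\chi_n)$ with a
deterministic divergence free initial field $b_n$. Suppose that $|b_n|_{p_n}\le1$
and that $b_n\to b$ in $\cS'$. Then, for all $T>0$ and $\varphi\in\cS$,
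\begin{equation}\label{E:Lap}
\lim_{n\to\infty}\big\|(\tB_n(T),\varphi)\big\|_{p_n}
=\sup_{u\ \mathrm{centered}}e^{-I_T(u)}\,|(U_T^ub,\varphi)| .
\end{equation}
\end{theorem}

We write $p=p_n$ and $F_n=(\tB_n(T),\varphi)$, and denote the right side of
\eqref{E:Lap} by $V$. Fix a countable dense set $\cS_0\subset\cS$ that contains
$\varphi$. By Lemma \ref{L:Apriori}(ii), $\|F_n\|_{2p}$ is bounded.

We use the following form of Girsanov's theorem \cite{Follmer}. Let $\bP_n$ be
equivalent to $\bP$ on the $\sigma$-field generated by the $\beta_i$ up to time
$T$, with finite relative entropy $H_n$. Write $\E_n$ for its expectation. Then
there is a predictable $\ell^2$-valued process $g$ such that the processes
$\hat\beta_i=\beta_i-\sqrt p\int_0^\cdot g_i\,ds$ are independent Brownian motions
under $\bP_n$, and $\frac p2\E_n\int_0^T|g|^2ds=H_n$. Put
$u_n=\sum_ig_i\tilde\sigma_i$. This is a centered flow. Since $\chi_n\le1$, we
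have $\|u_n(t)\|_\cH\le|g(t)|$, and so
\begin{equation}\label{E:Entropy}
\E_nI_T(u_n)\le H_n/p .
\end{equation}

\begin{lemma}\label{L:Select}
Suppose that $\|d\bP_n/d\bP\|_{p'}\le K$ for all $n$. Let $A_n$ be events with
$\inf_n\bP_n(A_n)>0$. Then there are sample points $\omega_n\in A_n$ such that the
pairs $(\tB_n,u_n)(\omega_n)$ satisfy the hypotheses of Lemma \ref{L:Compact}.
\end{lemma}

\begin{proof}
Jensen's inequality gives $H_n\le p\log K$. Hence $\E_nI_T(u_n)$ is bounded. Let
$Y_n=\|w_p\tB_n\|_{L^p(0,T;L^{2p})}$. By Minkowski's inequality and Lemma
\ref{L:Apriori}(ii),
\[
\|Y_n\|_{2p}\le C_T\Big(\int_0^Tt^{-3/4}dt\Big)^{1/p}\le C .
\]
By H\"older's inequality, $\E_nY_n^2\le K\|Y_n\|_{2p}^2$ is bounded as well.

Let $\psi\in\cS_0$. By \eqref{E:Frame}, the pair $(\tB_n,u_n)$ satisfies
\eqref{E:Weak} for the test function $\psi$, with the error
\[
\frac1p\int_0^t\Theta(\tB_n,\psi)\,ds
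+\frac1{\sqrt p}\sum_i\int_0^t\Gamma(\tilde\sigma_i,\tB_n,\psi)\,d\hat\beta_i .
\]
Let $e_n(\psi)$ be the supremum of its modulus over $[0,T]$. By \eqref{E:Coef} and
Doob's inequality, $\E_ne_n(\psi)^2\le C_\psi\,p^{-1}\E_nY_n^2\to0$. Enumerate
$\cS_0=\{\psi_j\}$ and put $e_n=\sum_j2^{-j}(1\wedge e_n(\psi_j))$. By Markov's
inequality there are $L<\infty$ and $\varepsilon_n\to0$ such that the event
$\{I_T(u_n)+Y_n\le L,\ e_n\le\varepsilon_n\}$ meets $A_n$ in a set of positive
probability. Choose $\omega_n$ in that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lap}]
\emph{Step 1. The upper limit.} Fix $\eta>0$. Let $Z_n=|F_n|\vee\eta$ and
$d\bP_n=Z_n^p\,d\bP/\|Z_n\|_p^p$. This density has norm $1$ in $L^1$ and norm at
most $(C/\eta)^p$ in $L^2$. By interpolation, its norm in $L^{p'}$ is at most
$(C/\eta)^2$. So Lemma \ref{L:Select} applies. By the definition of $H_n$ and by
\eqref{E:Entropy},
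\begin{equation}\label{E:Gibbs}
\log\|Z_n\|_p=\E_n\log Z_n-H_n/p\le\E_n\big[\log Z_n-I_T(u_n)\big].
\end{equation}
For $\varepsilon>0$ let $A_n=\{\log Z_n-I_T(u_n)>\log(V\vee\eta)+\varepsilon\}$.
Suppose that $\bP_n(A_n)$ is bounded below along a subsequence. The action is
weakly lower semicontinuous, so Lemmas \ref{L:Select} and \ref{L:Compact} produce
a centered flow $u$ with
\[
\log\big(|(U_T^ub,\varphi)|\vee\eta\big)-I_T(u)\ge\log(V\vee\eta)+\varepsilon .
\]
This contradicts the definition of $V$. Hence $\bP_n(A_n)\to0$. The integrand in
\eqref{E:Gibbs} is at most $Z_n$, and $\E_nZ_n^2$ is bounded by H\"older's
inequality. It follows that $\limsup_n\|Z_n\|_p\le e^\varepsilon(V\vee\eta)$. Now
let $\varepsilon$ and $\eta$ tend to zero.

\emph{Step 2. The lower limit.} Let $u$ be a simple flow. Write
$u(t)=v(t)-v(t,0)$, where $\hat v(t)$ is the function $f$ of \eqref{E:H}. For
large $n$ the field $v(t,\cdot-X_t)$ lies in the closed span of the $\sigma_i$.
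Let $g_i(t)$ be its coefficients. Then $u_n=u$. By translation invariance,
$a_n=\frac12\int_0^T|g|^2dt$ is deterministic, and $a_n\to I_T(u)$ by
admissibility. Define
\[
\frac{d\bP_n}{d\bP}=\exp\Big(\sqrt p\sum_i\int_0^Tg_i\,d\beta_i-pa_n\Big).
\]
The stochastic integral is Gaussian, because its quadratic variation is
deterministic. Hence $\|d\bP_n/d\bP\|_{p'}=e^{p'a_n}$, and H\"older's inequality
gives
\[
\|F_n\|_p\ge e^{-p'a_n}\,\E_n|F_n| .
\]
Apply Lemmas \ref{L:Select} and \ref{L:Compact} to the events
$\{|F_n-(U_T^ub,\varphi)|>\varepsilon\}$. As in Step 1, their
$\bP_n$-probabilities must tend to zero. Therefore
\[
\liminf_n\|F_n\|_p\ge e^{-I_T(u)}|(U_T^ub,\varphi)| .
\]
By Lemmas \ref{L:Det} and \ref{L:Compact}, the right side is continuous in
$u\in L^2(0,T;\cH)$. Since simple flows are dense, the lower limit is at least $V$.
\end{proof}

\section{The variational problem}\label{S:Var}

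This section is deterministic. Its main result is the following.

\begin{theorem}\label{T:Var}
The limit in \eqref{E:Lambda} exists, and $0<\Lambda<\infty$. For every nonzero
$b\in L_\sigma^\infty$ and every $\lambda<\Lambda$,
\begin{equation}\label{E:Every}
\sup_{T\in\mathbb N}e^{-\lambda T}[b]_T=\infty .
\end{equation}
\end{theorem}

The number $e^\Lambda$ is a joint spectral radius, and \eqref{E:Every} is the
analogue of a known property of irreducible families of matrices \cite{Wirth}.
Steering an arbitrary field by a flow adapted to it, and averaging over
translations of a flow, are devices that Rowan \cite{Rowan1} used on the torus.

We begin with some elementary properties. Each $[\,\cdot\,]_T$ is a seminorm on
$L^\infty_\sigma$ that is invariant under translations and rotations. By a change
of frame, the supremum defining it may be restricted to centered flows.
Concatenation of flows gives
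\begin{equation}\label{E:DP}
[b]_{t+T}=\sup_ue^{-I_t(u)}[U_t^ub]_T\le M(T)[b]_t,
\end{equation}
where again centered flows suffice. So $M$ is submultiplicative. Constant fields
and \eqref{E:DetWeight} show that $1\le M(T)\le Ce^{CT}$. Hence $\Lambda$ exists,
it is finite, and
\begin{equation}\label{E:Fekete}
M(T)\ge e^{\Lambda T}.
\end{equation}

\begin{lemma}\label{L:Pos}
We have $\Lambda>0$.
\end{lemma}

\begin{proof}
Differential rotation creates a toroidal field that is exactly linear in the speed
of rotation. We shall rebuild the original field from translated and rotated
copies of this toroidal field.

Let $f$ be a real radial Schwartz function with $f(0)=1$ and with $\hat f$
supported in the open unit ball. Put $a=-x_3f\,(e_3\times x)$ and $b=\curl a$.
Then $b$ is axisymmetric, and
\[
b(x)=(x_1,x_2,-2x_3)+O(|x|^3).
\]
Let $\zeta\in C_c^\infty$ be radial and let $u=A\zeta\,(e_3\times x)$, with $A>0$.
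For an axisymmetric divergence free field $c$ we have
$\curl(u\times c)=A(c\cdot\nabla\zeta)\,(e_3\times x)$. This vanishes when $c$ is
parallel to $e_3\times x$. With $r=(x_1^2+x_2^2)^{1/2}$, set
\[
h_s=(e^{s\Delta}b)\cdot\nabla\zeta,\qquad
g_s(r,x_3)=\int_r^\infty r'h_s(r',x_3)\,dr',\qquad
g=\int_0^te^{(t-s)\Delta}g_s\,ds .
\]
Then $g_s$ has compact support and $\curl(g_se_3)=h_s\,(e_3\times x)$. The field
$\curl(ge_3)$ is axisymmetric and parallel to $e_3\times x$. Duhamel's formula
therefore gives the exact identity
\begin{equation}\label{E:Omega}
U_t^ub=e^{t\Delta}b+A\curl(ge_3),
\end{equation}
in which $g$ does not depend on $A$.

We next choose $\zeta$ and $t$ so that $\hat g$ has no zero in the closed unit
ball. Take $\zeta=\zeta_0(\cdot/\varepsilon)$ with $\zeta_0\ge0$ and
$\zeta_0\ne0$. Then $h_0=O(1)$ and $g_0=O(\varepsilon^2)$, and both are supported
in a ball of radius $O(\varepsilon)$. Moreover,
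\[
\int g_0\,dx=\frac12\int r^2h_0\,dx=-\int\zeta\,(x_1b_1+x_2b_2)\,dx
=-\varepsilon^5\int r^2\zeta_0\,dx+O(\varepsilon^7).
\]
For $|k|\le1$ we have $\hat g_0(k)-\hat g_0(0)=O(\varepsilon^6)$. Fix
$\varepsilon$ so small that $\hat g_0$ has no zero there. Since
$\hat g/t\to\hat g_0$ uniformly on the unit ball as $t\to0$, we can then fix a
suitable $t>0$.

Rotating $\curl(ge_3)$ gives fields $\curl(g^{(j)}e_j)$, $j=1,2,3$. Define real
Schwartz functions $K_j$ by $\hat K_j=\hat a_j/\hat g^{(j)}$ on the unit ball and
$\hat K_j=0$ elsewhere. Then
\[
b=\sum_{j=1}^3K_j*\curl(g^{(j)}e_j).
\]
Let $K=\sum_j\|K_j\|_{L^1}$ and choose $A=8K$. The invariance of the seminorm,
\eqref{E:Omega} and \eqref{E:DP} give
\[
[b]_T\le K[\curl(ge_3)]_T\le\tfrac18\big(e^{I_t(u)}+1\big)[b]_{T+t}.
\]
Finally, replace $b$, $u$ and $t$ by $b^L=b(\cdot/L)$, $L^{-1}u(\cdot/L)$ and
$L^2t$. This preserves \eqref{E:Det} and the value of $K$, and it multiplies the
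action by $L^{-\xi}$. For large $L$ the action is at most $\log3$. Then
$[b^L]_{T+L^2t}\ge2[b^L]_T$ for all $T\ge0$, and $\Lambda\ge(L^2t)^{-1}\log2$.
\end{proof}

Next we reduce to localized fields. Let $M_0(T)$ be the supremum of $[b]_T$ over
all $b\in L_\sigma^\infty$ with $\|b\|_\infty\le1$ and support in $\{|x|\le4\}$.
Let $\|b\|_*=\|\jb{x}^6b\|_\infty$, and let $\cX$ be the closure of
$C_{c,\sigma}^\infty$ in this norm.

\begin{lemma}\label{L:Local}
(i) $T^{-1}\log M_0(T)\to\Lambda$ as $T\to\infty$.

(ii) $[b]_T\le C_*M_0(T)\|b\|_*$ for all $b\in\cX$, with $C_*$ independent of $T$.

(iii) Every continuous divergence free field that is $O(\jb{x}^{-8})$ belongs to
$\cX$.
\end{lemma}

\begin{proof}
Let $\theta_j=\theta(\cdot-j)$, $j\in\mathbb Z^3$, be a smooth partition of unity
with $\theta$ supported in the unit ball. For divergence free $b$ we have, in the
sense of distributions,
\begin{equation}\label{E:Poincare}
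\curl_x\big[s\,b(sx)\times x\big]=\partial_s\big[s^2b(sx)\big].
\end{equation}

(i) After a change of frame, a bound on $M(T)$ amounts to a bound on
$e^{-I_T(u)}|U_T^ub(0)|$ for centered $u$ and $\|b\|_\infty\le1$. By
\eqref{E:Poincare}, $b=\curl a$ with $a(x)=\int_0^1s\,b(sx)\times x\,ds$, and
$|a(x)|\le|x|$. Let $R=T^{4/(2-\xi)}$ and write
\[
b=\sum_{|j|\le R}\curl(\theta_ja)+b'.
\]
There are $O(R^3)$ terms in the sum, each of size $O(R)$. They contribute at most
$CR^4M_0(T)$. The field $b'$ is $O(R)$ and vanishes on $\{|x|<R-1\}$. By
\eqref{E:DetWeight} with $w=\exp(-\jb{x}^{1-\xi/2})$, it contributes at most
$CRe^{CT-T^2}$. Thus $M_0(T)\le M(T)\le CR^4M_0(T)+o(1)$, and (i) follows from
\eqref{E:Fekete}.

(ii) For $x\ne0$ use instead the potential
$a(x)=-\int_1^\infty s\,b(sx)\times x\,ds$. By \eqref{E:Poincare}, $\curl a=b$
away from the origin, and $|a(x)|\le C|x|^{-5}\|b\|_*$. For $|j|\ge2$ the field
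$\curl(\theta_ja)$ is bounded by $C|j|^{-5}\|b\|_*$, which is summable. The field
$b-\sum_{|j|\ge2}\curl(\theta_ja)$ is supported in $\{|x|\le3\}$ and bounded by
$C\|b\|_*$. Now sum the seminorms of these pieces.

(iii) Take the potential of (ii). The field $\sum_{|j|>R}\curl(\theta_ja)$ is
$O(\jb{x}^{-7})$ uniformly in $R$, and it vanishes on $\{|x|<R-1\}$. So it tends
to zero in $\|\cdot\|_*$. The rest of $b$ is continuous, divergence free and
compactly supported, and it can be mollified.
\end{proof}

The last ingredient is irreducibility. In the next lemma, elements of
$C_{c,\sigma}^\infty$ are also regarded as steady flows.

\begin{lemma}\label{L:Irred}
Let $\cN\ne\{0\}$ be a linear subspace of $L_\sigma^\infty$ that is invariant under
translations and under $U_t^v$ for all $t>0$ and $v\in C_{c,\sigma}^\infty$. Then
$\cN\cap\cX$ is dense in $\cX$.
\end{lemma}

\begin{proof}
We first note the following fact. Let $J$ be a smooth divergence free field, and
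let $\phi\in C_{c,\sigma}^\infty$ be nonzero. Write $\phi_y=\phi(\cdot+y)$. Then
\begin{equation}\label{E:Commute}
\curl(\phi_y\times J)=0\ \text{ for all }y\quad\Longrightarrow\quad J=0 .
\end{equation}
Indeed, the hypothesis says that $(J\cdot\nabla)\phi_y=(\phi_y\cdot\nabla)J$. This
is a linear differential equation for $\phi_y$ along each integral curve of $J$.
If $J\ne0$, take two distinct points $x_0$, $x_1$ on one such curve. Then
$\phi(x_0+y)=0$ if and only if $\phi(x_1+y)=0$. So the bounded nonempty set
$\{\phi\ne0\}$ is invariant under translation by $x_1-x_0$, which is absurd.

Let $\cZ$ be the closure of $\cN\cap\cX$ in $\cX$. The operators $U_t^v$ act
boundedly on $\cX$, by \eqref{E:DetWeight} with $w=\jb{x}^6$ and $w=\jb{x}^8$, and
by Lemma \ref{L:Local}(iii). So $\cZ$ is invariant under these operators, and also
under translations. If $c$ is divergence free and bounded together with all its
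derivatives, then
\begin{equation}\label{E:Deriv}
\frac{U_t^vc-e^{t\Delta}c}t=\frac1t\int_0^te^{(t-s)\Delta}\curl(v\times U_s^vc)\,ds
\longrightarrow\curl(v\times c)\quad\text{in }\cX
\end{equation}
as $t\to0$. Here we use that $v$ has compact support.

Take a nonzero $b\in\cN$. Then $c=e^\Delta b$ is a nonzero element of $\cN$. By
\eqref{E:Commute}, there is $v\in C_{c,\sigma}^\infty$ such that
$\phi=\curl(v\times c)\ne0$. By \eqref{E:Deriv},
$\phi\in\cZ\cap C^\infty_{c,\sigma}$. A second application of \eqref{E:Deriv}
shows that $\curl(v'\times\phi_y)\in\cZ$ for all $y$ and all
$v'\in C_{c,\sigma}^\infty$.

Let $\Psi\in\cX^*$ vanish on $\cZ$. By the Hahn--Banach theorem, $\Psi$ is
represented by a vector valued Radon measure. Let $J$ be the curl of a
mollification of this measure. The family of fields $\curl(v'\times\phi_y)$ is
invariant under translations, so
\[
0=\int J\cdot(v'\times\phi_y)\,dx=\int v'\cdot(\phi_y\times J)\,dx
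\]
for all $v'$ and $y$. Hence $\curl(\phi_y\times J)=0$ for all $y$, and $J=0$ by
\eqref{E:Commute}. Every mollification of $\Psi$ is therefore a gradient. So
$\Psi$ vanishes on $C_{c,\sigma}^\infty$, and hence on $\cX$. Thus $\cZ=\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Var}]
Only \eqref{E:Every} remains, and we may assume $0<\lambda<\Lambda$. Let
\[
\cN=\Big\{b\in L_\sigma^\infty:\ \sup_{T\ge0}e^{-\lambda T}[b]_T<\infty\Big\}.
\]
By \eqref{E:DP}, restricting $T$ to the integers does not change $\cN$, and $\cN$
has the invariance properties of Lemma \ref{L:Irred}. Suppose that $\cN\ne\{0\}$.
Then $\cN\cap\cX$ is dense in $\cX$.

Let $\mathcal K$ be the set of fields $e^{-I_1(u)}U_1^ub$, where $u$ is centered
and $b$ is as in the definition of $M_0$. By \eqref{E:DetSmooth} these fields are
equicontinuous. By \eqref{E:DetWeight} they are bounded by $C\jb{x}^{-8}$. So
$\mathcal K$ is a relatively compact subset of $\cX$. Cover it by finitely many
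balls of radius $1/C_*$ with centers $c_j\in\cN\cap\cX$. By \eqref{E:DP} and Lemma
\ref{L:Local}(ii),
\[
M_0(T+1)=\sup_{c\in\mathcal K}[c]_T\le M_0(T)+\max_j[c_j]_T
\le M_0(T)+Ce^{\lambda T}.
\]
Summing over $T$ gives $M_0(T)=O(e^{\lambda T})$ along the integers. This
contradicts Lemma \ref{L:Local}(i).
\end{proof}

\section{Upper bound}\label{S:Upper}

Here we combine Theorem \ref{T:Lap} with the Markov property to prove one half of
\eqref{E:Main}.

\begin{theorem}\label{T:Upper}
Let Assumptions \ref{A:Noise} and \ref{A:Seed} hold. For every $\lambda>\Lambda$
and $\kappa_0>0$ there is $p_0$ such that
$\gamma_p^+(\kappa)\le\lambda\kappa^{1-2/\xi}p^{1+2/\xi}$ for all $p\ge p_0$ and
$\kappa\le\kappa_0$.
\end{theorem}

\begin{proposition}\label{P:Upper}
For every $T>0$ there is $r$ such that $m_p(T)\le3M(T)\,m_p(0)$ in every
$r$-admissible model with stationary data.
\end{proposition}

\begin{proof}
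Choose $\delta\le1$ with $C_T\delta^{\xi/4}\le1$, where $C_T$ is the constant of
Lemma \ref{L:Apriori}. We claim that there is $r$ such that
\begin{equation}\label{E:UpDet}
\|(\tB(T),G_\delta)\|_p\le2M(T)\,|b|_p
\end{equation}
for every $r$-admissible model and every deterministic initial field $b$. If not,
there are counterexamples with $r=n$ and $|b_n|_{p_n}=1$. A subsequence converges
in $\cS'$ to some $b$ with $\|b\|_\infty\le1$. By Theorem \ref{T:Lap}, the left
side of \eqref{E:UpDet} then converges to a number that is at most $M(T)$. This is
a contradiction.

For stationary data, apply \eqref{E:UpDet} conditionally on $B_0$. By
\eqref{E:Lumley} and \eqref{E:Lumley2},
\[
\|e^{\delta\Delta}B(T,0)\|_p=\|(\tB(T),G_\delta)\|_p\le2M(T)\,m_p(0).
\]
Now add the second estimate of Lemma \ref{L:Apriori}(i), and recall that
$M(T)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Upper}]
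Choose $T$ with $3M(T)\le e^{\lambda T}$. Take $r$ from Proposition \ref{P:Upper}
and $p_0$ from Remark \ref{R:Adm}. For $p\ge p_0$ and $\kappa\le\kappa_0$, put
\begin{equation}\label{E:mu}
\mu(t)=\|B(\tau t,0)\|_p=\lim_{N\to\infty}\|B_N(\tau t,0)\|_p .
\end{equation}
Restart the model \eqref{E:Rescale} at time $t$, apply Proposition \ref{P:Upper}
and Lemma \ref{L:Apriori}(i), and let $N\to\infty$. This gives
$\mu(t+T)\le e^{\lambda T}\mu(t)$, and
\begin{equation}\label{E:muLocal}
\mu(t+s)\le C_T\,\mu(t),\qquad0\le s\le T .
\end{equation}
Hence $\mu(t)\le C_Te^{\lambda t}\mu(0)$, and so
$\gamma_p^+(\kappa)\le\lambda p/\tau$. By \eqref{E:Scales},
$p/\tau=\kappa^{1-2/\xi}p^{1+2/\xi}$.
\end{proof}

\section{Lower bound}\label{S:Lower}

It remains to prove the matching estimate from below.

\begin{theorem}\label{T:Lower}
Let Assumptions \ref{A:Noise} and \ref{A:Seed} hold. For every
$\lambda\in(0,\Lambda)$ and $\kappa_0>0$ there is $p_0$ such that
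$\gamma_p^-(\kappa)\ge\lambda\kappa^{1-2/\xi}p^{1+2/\xi}$ for all $p\ge p_0$ and
$\kappa\le\kappa_0$.
\end{theorem}

A rapidly oscillating field is destroyed by diffusion before it can be amplified.
So no lower bound over a fixed time can hold for all data. However, a field that
has survived one unit of time cannot oscillate rapidly, and Theorem \ref{T:Var}
can be applied to it.

\begin{proposition}\label{P:Lower}
For every $\lambda\in(0,\Lambda)$ there is an integer $r$ with the following
property. In every $r$-admissible model with stationary data, if
$m_p(1)\ge m_p(0)/2$, then $m_p(1+T)\ge e^{\lambda T}m_p(1)$ for some
$T\in\{1,\ldots,r\}$.
\end{proposition}

\begin{proof}
Choose $\delta\le1$ with $C_1\delta^{\xi/4}\le1/4$, where $C_1$ is the constant of
Lemma \ref{L:Apriori} for $T=1$.

\emph{Step 1. Deterministic data.} We claim that, for all large $r$ and every
$r$-admissible model,
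\begin{equation}\label{E:LowDet}
|(b,G_\delta)|\ge\tfrac14|b|_p\quad\Longrightarrow\quad
\sum_{T=1}^re^{-p\lambda T}\,\E|\tB(T)|_p^p\ge12^p\,|b|_p^p .
\end{equation}
If this holds for one value of $r$, it holds for all larger ones. So if the claim
fails, there are counterexamples with $r=n$ and $|b_n|_{p_n}=1$. Along a
subsequence, $b_n\to b\in L_\sigma^\infty$ in $\cS'$. We have $b\ne0$, because
$|(b,G_\delta)|\ge1/4$. By Theorem \ref{T:Var} there are an integer $T\ge1$, a
centered flow $u$ and a function $\varphi\in\cS$ with $\|\varphi\|_{L^1}=1$ such
that
\[
e^{-I_T(u)}|(U_T^ub,\varphi)|>12\,e^{\lambda T}.
\]
By Theorem \ref{T:Lap} and \eqref{E:Dual},
$(\E|\tB_n(T)|_{p_n}^{p_n})^{1/p_n}>12\,e^{\lambda T}$ for large $n$. This is a
contradiction. Using \eqref{E:Dual} once more, we fix $r$ so large that also
$|(b,G_\delta)|\le2|b|_p$ for all $b$ and all $p\ge r$.

\emph{Step 2. Stationary data.} Let $b=B(1)$, $m=m_p(1)$ and $Y=|(b,G_\delta)|$.
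By Lemma \ref{L:Apriori}(i) and the hypothesis,
\[
\|Y\|_p\ge m-m_p(0)/4\ge m/2 .
\]
Let $A=\{Y\ge|b|_p/4\}$. Since $\E|b|_p^p=m^p$, we have
$\E[Y^p1_{A^c}]\le4^{-p}m^p$. Therefore
\[
\E\big[|b|_p^p1_A\big]\ge2^{-p}\,\E[Y^p1_A]\ge2^{-p}(2^{-p}-4^{-p})\,m^p\ge6^{-p}m^p .
\]
Restart the equation at time $1$ and apply \eqref{E:LowDet} conditionally on $b$.
By \eqref{E:Lumley2},
\[
\sum_{T=1}^re^{-p\lambda T}m_p(1+T)^p\ge2^pm^p\ge r\,m^p .
\]
So one of the $r$ terms is at least $m^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lower}]
Take $r$ from Proposition \ref{P:Lower} and $p_0$ from Remark \ref{R:Adm}, and
define $\mu$ by \eqref{E:mu}. Call an integer $n\ge1$ \emph{good} if
$\mu(n)>\mu(n-1)/2$.

We first show that a good integer exists. By \eqref{E:Sol},
$\E[B(t)\,|\,B_0]=e^{(\kappa+D)t\Delta}B_0$. The function
$\E[B_0(x)\cdot B_0(0)]$ is the Fourier transform of a nonzero finite positive
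measure. This measure charges some ball $\{|k|\le k_0\}$. Hence, for some $c>0$,
\[
\mu(t)\ge\|e^{(\kappa+D)\tau t\Delta}B_0(0)\|_2
\ge c\,e^{-(\kappa_0+D)k_0^2\tau t}.
\]
As $p\to\infty$, $\tau$ tends to zero uniformly for $\kappa\le\kappa_0$. Increase
$p_0$ so that $(\kappa_0+D)k_0^2\tau<\log2$. Then $\mu(n)\le2^{-n}\mu(0)$ cannot
hold for all $n$, so some integer is good.

Let $n$ be good. For large $N$, the model \eqref{E:Rescale}, restarted at time
$n-1$, satisfies the hypothesis of Proposition \ref{P:Lower}. Letting
$N\to\infty$, we find an integer $n'\in(n,n+r]$ with
\[
e^{-\lambda n'}\mu(n')\ge e^{-\lambda n}\mu(n).
\]
Take the smallest such $n'$. Then
$e^{-\lambda(n'-1)}\mu(n'-1)\le e^{-\lambda n}\mu(n)$. Hence
$\mu(n')\ge e^\lambda\mu(n'-1)$, and $n'$ is good.

By induction there are good integers $n_1<n_2<\cdots$, with gaps at most $r$, such
that $\mu(n_j)\ge c'e^{\lambda n_j}$ for some $c'>0$. For $n_j\le t\le n_{j+1}$,
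inequality \eqref{E:muLocal} with $T=r$ gives
\[
\mu(t)\ge\mu(n_{j+1})/C_r\ge(c'/C_r)\,e^{\lambda t}.
\]
Therefore $\gamma_p^-(\kappa)\ge\lambda p/\tau$, as claimed.
\end{proof}

\appendix
\section{Proof of Theorem \ref{T:Int}}\label{S:App}

(i) For $q\le p/2$, Jensen's inequality gives $\gamma_q^+/q\le\gamma_{p/2}^+/(p/2)$.
By \eqref{E:Main}, the quantities $\gamma_p^-/p$ and $\gamma_{p/2}^+/(p/2)$ are
positive for large $p$, and their ratio tends to $2^{2/\xi}>1$. Both statements
hold uniformly for $\kappa\le\kappa_0$.

(ii) We use the following theorem of Plachky and Steinebach \cite{PS}. Suppose
that $v_n\to\infty$ and $v_n^{-1}\log\E e^{\theta v_nY_n}\to c(\theta)$ for all
$\theta>0$, where $c$ is differentiable and strictly convex. If $c'(\theta_0)=1$
for some $\theta_0>0$, then
$v_n^{-1}\log\bP(Y_n\ge1)\to c(\theta_0)-\theta_0$.

Let $a_n\to\infty$. For times $t_n$ to be chosen, put
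\[
v_n=a_n^{1+\xi/2}t_n,\qquad Y_n=\frac{\log^+|B(t_n,0)|}{a_nt_n}.
\]
Then $\E e^{\theta v_nY_n}=\E(1\vee|B(t_n,0)|)^p$ with $p=\theta a_n^{\xi/2}$. By
\eqref{E:Main} and a diagonal argument, there are times $T_n\ge1$ such that
\[
v_n^{-1}\log\E e^{\theta v_nY_n}\longrightarrow
c(\theta)=\Lambda\kappa^{1-2/\xi}\theta^{1+2/\xi}
\]
for all rational $\theta>0$, whenever $t_n\ge T_n$. By monotonicity in $\theta$,
this holds for all $\theta>0$. Here
\[
\theta_0=\left(\frac{\xi}{(2+\xi)\Lambda}\right)^{\xi/2}\kappa^{1-\xi/2},\qquad
c(\theta_0)-\theta_0=-\frac2{2+\xi}\,\theta_0 .
\]
Finally, choose $t_n\ge T_n$ so that $t_n^{-1}\log\bP(|B(t_n,0)|\ge e^{a_nt_n})$
approximates the upper limit in $t$, or the lower limit. Since the sequence
$(a_n)$ was arbitrary, both assertions follow. \qed

\end{document}
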